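\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\SSE}{SSE}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\btr}{btr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ord}{ord}
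\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}

\title{Strong shift equivalence and higher homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The components of Wagoner's space $\SSE(\Z_+)$ of strong shift equivalences are the conjugacy classes of shifts of finite type. The analogous spaces of zero-one matrices and of integer matrices are aspherical. We show that no component of $\SSE(\Z_+)$ of positive entropy is aspherical. More precisely, if $A$ has spectral radius greater than one, then $\pi_{2p-2}(\SSE(\Z_+),A)$ surjects onto $\Z/p$ for every sufficiently large prime $p$. When $A$ is primitive this holds for every prime $p>\tr A$. The surjection is a secondary trace with values in the topological Hochschild homology of the integers. To evaluate it, we realize every class in $K_{q+1}(\Z)$, $q\geq 2$, by a $q$-sphere of nonnegative presentations of the given shift.
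\end{abstract}

\tableofcontents

\section{Introduction}

A shift of finite type is presented by a square matrix over $\Z_+$. By a theorem of Williams \cite{Wil}, any two presentations of the same shift are connected by moves of the form $RS\rightsquigarrow SR$. Wagoner made these moves the edges of a space $\SSE(\Z_+)$, whose higher cells record the relations among them. The definition makes sense for other coefficients, and the comparison maps
\[
\SSE(\{0,1\})\longrightarrow\SSE(\Z_+)\longrightarrow\SSE(\Z)
\]
have become a basic tool for measuring the difference between dynamics and linear algebra. In particular, they are the setting for the counterexample of Kim and Roush \cite{KR} to Williams' conjecture. Surveys can be found in \cite{Wag99} and \cite{BS20}.

The homotopy types of the two outer spaces were determined by Wagoner around 1990. The component of $A$ in $\SSE(\{0,1\})$ is the classifying space of the automorphism group of the shift \cite{Wag90a}, and its component in $\SSE(\Z)$ is the classifying space of the automorphism group of the dimension module \cite{Wag90b,Wag90c}. For the middle space he identified $\pi_0$, and he showed that $\pi_1$ is the automorphism group of the shift modulo the subgroup generated by the simple automorphisms. This leaves the question whether $\SSE(\Z_+)$ is aspherical as well. To our knowledge it has remained open, and no higher homotopy group of this space was known to be nonzero. In this paper we show that asphericity fails for every shift of positive entropy.

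\begin{theorem}\label{thm:mainintro}
Let $A$ be a square matrix over $\Z_+$ which has an irreducible component of period $c$ and spectral radius greater than $1$. Let $p$ be a prime with $p>\tr(A^c)$ and $p\nmid c$. Then there is a surjective homomorphism
\[
\pi_{2p-2}(\SSE(\Z_+),A)\longrightarrow\Z/p .
\]
\end{theorem}

For example, $\pi_2\neq0$ at the golden mean shift, and $\pi_4\neq 0$ at the full $2$-shift.

\begin{corollary}\label{cor:intro}
If $A$ has spectral radius greater than $1$, then its component in $\SSE(\Z_+)$ has infinitely many nonzero homotopy groups and is not homotopy equivalent to a finite-dimensional CW complex.
\end{corollary}

\medskip
\noindent\textbf{A secondary trace.}
The trace of a matrix extends to a map from the chains on $\SSE(\Z_{(p)})$ to a complex which computes the topological Hochschild homology groups $\THH_*(\Z)_{(p)}$. In Section~\ref{sec:secondary} we show that nonnegative matrices of trace less than $p$ are carried into a subcomplex without higher homology. The trace of a sphere of such matrices therefore bounds for two reasons: it lies in this subcomplex, and the sphere contracts in $\SSE(\Z_{(p)})$. Comparing the two gives homomorphisms
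\[
\theta\colon\pi_q(\SSE(\Z_+),A)\longrightarrow\THH_{q+1}(\Z)_{(p)},\qquad q\geq2,\quad p>\tr A .
\]

\medskip
\noindent\textbf{Spheres from algebraic $K$-theory.}
Sections~\ref{sec:lattices} and~\ref{sec:realization} construct spheres on which $\theta$ can be computed. Let $\psi_c$ be the self-map of $\SSE(\Z_+)$ which raises a matrix to the $c$-th power, and let $\btr\colon K_*(\Z)\to\THH_*(\Z)_{(p)}$ be B\"okstedt's trace.

\begin{theorem}\label{thm:realintro}
Let $A$ and $c$ be as in Theorem~\ref{thm:mainintro}, let $p>\tr(A^c)$ be a prime and let $q\geq2$. For every $z\in K_{q+1}(\Z)$ there is a class in $\pi_q(\SSE(\Z_+),A)$ on which $\theta\circ\psi_c$ takes the value $c\cdot\btr(z)$.
\end{theorem}

Theorem~\ref{thm:mainintro} follows because $\btr$ maps $K_{2p-1}(\Z)$ onto $\THH_{2p-1}(\Z)=\Z/p$. We do not determine the kernel of $\theta$, and we make no claim about the components of entropy zero.

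\medskip
\noindent\textbf{Relation to earlier work.}
The strategy of finding an invariant of the algebraic complex which vanishes on nonnegative matrices with few periodic points is due to Kim, Roush and Wagoner \cite{KRW92,KR}. A version with values in $K_2$ of the dual numbers is due to Wagoner \cite{Wag00}. Those invariants are attached to paths and loops, and $\theta$ is an analogue for higher spheres. Links with $K$-theory go back to \cite{Wag87}, and Boyle and Schmieding \cite{BS19} used $NK_1$ to describe strong shift equivalence over an arbitrary ring. Epperlein \cite{Epp} reproved and extended Wagoner's theorem for zero-one matrices, using the subdivision of Freudenthal that also appears below. Our use of polynomial matrices, in which an exponential supply of long loops absorbs negative coefficients, follows the methods of positive $K$-theory \cite{KRW00,BW}.

\section{Preliminaries}

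This section fixes conventions and states the results that we take from the literature. For symbolic dynamics we follow \cite{LM}.

\begin{notation}
We fix a prime $p$ and write $\kk=\Z_{(p)}$. Matrices are indexed by finite totally ordered sets, which we identify with ordinals. They act on row vectors, so a $V\times V'$ matrix is a morphism $V\to V'$ and composites are written from left to right. We write $P(v)$ for the row of $P$ with index $v$. Inequalities between matrices or polynomials are meant coefficientwise, and $\deg0=-\infty$.
\end{notation}

\begin{notation}
We identify posets with their nerves, and simplicial modules with their unnormalized chain complexes. The integral chains of a simplicial set are denoted by $C_*$. Relative homotopy and homology groups of a map are those of its mapping cylinder.
\end{notation}

\subsection{Strong shift equivalences}

\begin{definition}
Let $\Lambda$ be a semiring. A $q$-simplex of $\SSE(\Lambda)$ is a tuple $(R_1,\dots,R_q;S)$ of matrices $R_i\colon V_{i-1}\to V_i$ and $S\colon V_q\to V_0$ over $\Lambda$, with all $V_i$ nonempty. The inner faces multiply adjacent matrices $R_i$, the outer faces are
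\[
d_0=(R_2,\dots,R_q;SR_1),\qquad d_q=(R_1,\dots,R_{q-1};R_qS),
\]
and the degeneracies insert identity matrices. For $c\geq1$ we define a simplicial self-map by
\[
\psi_c(R_1,\dots,R_q;S)=\bigl(R_1,\dots,R_q;(SR_1\cdots R_q)^{c-1}S\bigr).
\]
\end{definition}

\begin{remark}
Thus $\SSE(\Lambda)$ is the cyclic nerve of the category of matrices. Wagoner's description by triangle identities is recovered by setting $R_{ij}=R_{i+1}\cdots R_j$ and $S_{ji}=R_{j+1}\cdots R_qSR_1\cdots R_i$. The trace of a vertex is constant on each component.
\end{remark}

By Williams' theorem \cite{Wil}, two non-nilpotent matrices lie in the same component of $\SSE(\Z_+)$ if and only if their edge shifts are conjugate. Zero rows and columns cause no difficulty, since deleting the corresponding vertex of the graph is a move $RS\rightsquigarrow SR$.

\begin{theorem}[Wagoner \cite{Wag90b,Wag90c}]\label{thm:wagoner}
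If $\Lambda$ is a principal ideal domain, then $\SSE(\Lambda)$ is homotopy equivalent to the space of shift equivalences over $\Lambda$, and $\pi_q(\SSE(\Lambda),A)=0$ for all $A$ and all $q\geq2$.
\end{theorem}

\begin{definition}
A $V\times V$ matrix $B$ over $t\Z_+[t]$ defines a graph, in which every monomial $t^j$ of $B(v,w)$ contributes a path of length $j$ from $v$ to $w$. We say that $B$ \emph{presents} $A$ if the edge shift of this graph is conjugate to that of $A$.
\end{definition}

\begin{remark}\label{rem:sharp}
Given $\ell\geq\deg B$, let $B^\sharp$ be the following graph on $V\times\{0,\dots,\ell-1\}$. It has one edge $(v,j)\to(v,j-1)$ for each $j\geq1$, and one edge $(v,0)\to(w,j)$ for each monomial $t^{j+1}$ of $B(v,w)$. It arises from the graph of $B$ by amalgamating the paths that end at a common vertex, up to inessential vertices. So if $B$ presents a non-nilpotent matrix $A$, then $B^\sharp$ lies in the component of $A$.
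\end{remark}

\subsection{The Mac Lane complex}

\begin{definition}
A \emph{$q$-chain} is a symbol $(a|R_1,\dots,R_q|b)$, where the $R_i\colon V_{i-1}\to V_i$ are matrices over $\kk$, $a\in V_0$ and $b\in V_q$. Let $F_q$ be the free $\kk$-module on the $q$-chains. These form a simplicial module $F$. The inner faces and degeneracies are as in $\SSE(\kk)$, and the outer faces are
\[
d_0=\sum_{a'}R_1(a,a')\,(a'|R_2,\dots,R_q|b),\qquad
d_q=\sum_{b'}R_q(b',b)\,(a|R_1,\dots,R_{q-1}|b').
\]
We define a simplicial map $\Tr\colon C_*(\SSE(\kk))\to F$ by
\[
\Tr(R_1,\dots,R_q;S)=\sum_{a,b}S(b,a)\,(a|R_1,\dots,R_q|b).
\]
The \emph{Dennis map} $\delta\colon H_q(\GL_n(\Z))\to H_q(F)$ is induced by
\[
(h_1,\dots,h_q)\longmapsto\Tr\bigl(h_1,\dots,h_q;(h_1\cdots h_q)^{-1}\bigr).
\]
\end{definition}

The module $F_q$ is the sum, over all strings $V_0\to\dots\to V_q$, of the modules of matrices $V_q\to V_0$. In other words, $F$ is the standard complex for the homology of the category of finitely generated free $\kk$-modules with coefficients in $\mathrm{Hom}$.

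\begin{theorem}\label{thm:bokstedt}
There are isomorphisms $H_q(F)\cong\THH_q(\kk)\cong\THH_q(\Z)_{(p)}$. For $q>0$ the Dennis maps are compatible with stabilization, and B\"okstedt's trace is the composite
\[
\btr\colon K_q(\Z)\longrightarrow H_q(\GL(\Z))\xrightarrow{\ \delta\ }H_q(F)
\]
of the Hurewicz map with $\delta$. For $q=2p-1$ the target is $\Z/p$ and $\btr$ is surjective.
\end{theorem}
\begin{proof}
The comparison with $\THH$ is due to Pirashvili and Waldhausen \cite{PW}. For this model of it and its compatibility with the trace, see \cite{DM} and \cite[Chapters 1, 4 and 5]{DGM}. The last assertion is due to B\"okstedt, and a proof is published in \cite{Rog}.
\end{proof}

\subsection{Volodin's space}

For a strict partial order $\sigma$ on $\{1,\dots,n\}$, let $T^\sigma\subseteq\Gamma=\GL_n(\Z)$ be the group of matrices $h$ such that $h-I$ is supported on $\sigma$. Put $\cX_n=\bigcup_\sigma BT^\sigma\subseteq B\Gamma$ and $\cX=\bigcup_n\cX_n$.

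\begin{theorem}[Suslin \cite{Sus}, see also {\cite[\S11.2]{Lod}}]\label{thm:suslin}
The space $\cX$ is acyclic, and $\cX\to B\GL(\Z)\to B\GL(\Z)^+$ is a homotopy fibre sequence.
\end{theorem}

\begin{definition}
Let $\cV=\cV_{n,N}$ be the set of triples $\tau=(\sigma,g,r)$, where $\sigma$ is as above, $g\in\Gamma$, and $r$ is an integer with $0\leq r\leq N$. We order it by
\[
(\sigma,g,r)<(\sigma',g',r')\iff r<r',\quad\sigma\subseteq\sigma',\quad gg'^{-1}\in T^{\sigma'}.
\]
Its base point is $\tau_*=(\emptyset,I,0)$. The group $\Gamma$ acts freely by right multiplication on $g$.
\end{definition}

\begin{lemma}\label{lem:volodin}
Let $z\in K_{q+1}(\Z)$ with $q\geq2$. There are $n,N\geq2$, a class $\zeta\in\pi_q(\cV,\tau_*)$, and a class $y\in H_{q+1}(\Gamma)$ stabilizing to the Hurewicz image of $z$, with the following property. For every contractible simplicial set $\cL$ with a free $\Gamma$-action and every equivariant map $|\cV|\to|\cL|$, a disc in $\cL$ bounding $\zeta$ has the same image as $y$ in $H_{q+1}(\cL/\Gamma,\cV/\Gamma)$.
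\end{lemma}
\begin{proof}
Up to homotopy, $\cV/\Gamma\to\cL/\Gamma$ is the classifying map $\cV/\Gamma\to B\Gamma$, so the property does not depend on $\cL$.

Let $\mathcal G$ be the Grothendieck construction of the diagram of groups $\sigma\mapsto T^\sigma$. By Thomason's theorem \cite{Tho}, its nerve is the homotopy colimit of the spaces $BT^\sigma$. This is equivalent to $\cX_n$ because $T^\sigma\cap T^{\sigma'}=T^{\sigma\cap\sigma'}$. Now $\cV_{n,\infty}/\Gamma$ is the nerve of a category with objects $(\sigma,r)$, and forgetting $r$ is a functor to $\mathcal G$. In its slice over $\sigma$, the part with $r<N$ is coned off by the object given by $(\sigma,N)$ and the identity of $\sigma$. Hence the slices are contractible, and Quillen's Theorem~A gives $\cV_{n,\infty}/\Gamma\simeq\cX_n$ over $B\Gamma$.

Pass to the colimit over $n$ and $N$. By Theorem~\ref{thm:suslin}, the relative Hurewicz map
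\[
\pi_q(\cV)\cong\pi_{q+1}(B\Gamma,\cV/\Gamma)\longrightarrow H_{q+1}(B\Gamma,\cV/\Gamma)
\]
becomes the Hurewicz map $K_{q+1}(\Z)\to H_{q+1}(B\GL(\Z))\cong H_{q+1}(B\GL(\Z),\cX)$. So $\zeta$ and $y$ exist and have the same image in the colimit. This then holds at a finite stage.
\end{proof}

\begin{definition}
Given $e\geq1$, let $\sd\cV$ be the $2e$-fold edgewise subdivision of $\cV$. Its vertices are the weakly decreasing sequences $x=(x_j)_{-e\leq j<e}$ in $\cV$. Its $q$-simplices are the tuples $(x^0,\dots,x^q)$ of vertices such that
\[
x^0_j\leq\dots\leq x^q_j\quad\text{for all }j,\qquad x^q_j\leq x^0_{j-1}\quad\text{for }j>-e.
\]
\end{definition}

There is a homeomorphism $|\sd\cV|\cong|\cV|$, natural in the poset, which sends constant sequences to the corresponding vertices \cite[\S1]{BHM}.

\section{A secondary trace}\label{sec:secondary}

\begin{definition}
A \emph{path} in a chain $(a|R_1,\dots,R_q|b)$ is a sequence $v_i\in V_i$ with $v_0=a$, $v_q=b$ and $R_i(v_{i-1},v_i)\neq0$ for all $i$. The chain is \emph{positive} if every entry which occurs along a path is a positive integer. Its \emph{weight} is then the nonnegative integer $(R_1\cdots R_q)(a,b)$. Let $G^j\subseteq F$ be spanned by the positive chains of weight at most $j$, and put $G=G^{p-1}$.
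\end{definition}

\begin{remark}\label{rem:faces}
No condition is imposed on entries away from the paths. In particular, a chain with no path is positive of weight $0$.

Each $G^j$ is a simplicial submodule. Indeed, inner faces and degeneracies preserve positivity and weight. If a chain is positive of weight $j$ and $R_1(a,a')\neq0$, then $(a'|R_2,\dots,R_q|b)$ is positive of some weight $j_{a'}$. We have $j=\sum R_1(a,a')j_{a'}$, and $R_1(a,a')$ is a positive integer whenever $j_{a'}>0$. Hence $j_{a'}\leq j$. For $j\geq1$, equality holds exactly when all paths pass through $a'$ and $R_1(a,a')=1$. The last face behaves symmetrically.
\end{remark}

For a small category $\cC$, a covariant functor $X$ and a contravariant functor $Y$ to free $\kk$-modules, we write $\mathrm B(X,\cC,Y)$ for the bar complex. In degree $q$ it is $\bigoplus_{c_0\to\dots\to c_q}X(c_0)\otimes Y(c_q)$.

\begin{lemma}\label{lem:bar}
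Let $\Phi$ be an endofunctor of $\cC$ with values in a full subcategory $\cC'$. Suppose there is a natural transformation $\eta\colon\Phi\to\mathrm{id}$ with $X(\eta)$ invertible, or a natural transformation $\eta\colon\mathrm{id}\to\Phi$ with $Y(\eta)$ invertible. Then the identity of $\mathrm B(X,\cC,Y)$ factors up to chain homotopy through $\mathrm B(X,\cC',Y)$.
\end{lemma}
\begin{proof}
In the first case the strings $\Phi c_0\to\dots\to\Phi c_i\to c_i\to\dots\to c_q$, with coefficient $X(\eta)^{-1}x\otimes y$, form the required simplicial homotopy. The second case is dual.
\end{proof}

\begin{proposition}\label{prop:acyclic}
We have $H_q(G)=0$ for $q\geq1$. Consequently $H_q(F)\cong H_q(F/G)$ for $q\geq2$.
\end{proposition}
\begin{proof}
It suffices to show that $G^0$ and the quotients $G^j/G^{j-1}$ for $1\leq j<p$ have no homology in positive degrees. We say that a matrix \emph{carries} $Z$ into $Z'$ if its rows indexed by $Z$ are supported in $Z'$.

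\smallskip
\noindent\emph{Weight zero.} Let $\cC_r$ be the category of finite sets $V$ with a flag $Z^0\subseteq\dots\subseteq Z^r\subseteq V$. Its morphisms are the matrices carrying each member of the flag into the corresponding one. Let $X$ be the module of row vectors supported in $Z^0$, and let $Y$ be the module of column vectors supported outside $Z^r$. As $r$ varies, the complexes $\mathrm B(X,\cC_r,Y)$ form a bisimplicial module augmented to $F$.

Over a fixed chain, the $r$-direction is the nerve of the poset of sequences $Z_i\subseteq V_i$ such that $a\in Z_0$, $b\notin Z_q$, and $R_i$ carries $Z_{i-1}$ into $Z_i$. This poset is empty if the chain has a path. Otherwise it has a least element, given by the vertices reachable from $a$. So the bisimplicial module computes $H_*(G^0)$.

For fixed $r$, apply Lemma~\ref{lem:bar} to the functor $\Phi$ which replaces $V$ by $Z^0$, with the constant flag, and to the inclusion $\Phi\to\mathrm{id}$. Since $Y$ vanishes on the values of $\Phi$, the complex $\mathrm B(X,\cC_r,Y)$ is acyclic. Hence so is $G^0$.

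\smallskip
\noindent\emph{Labelled chains.} Let $1\leq j<p$ and $\Omega=\{1,\dots,j\}$. We now let $\cC_r$ be the following category. An object consists of a finite set $V$, a map $v\colon\Omega\to V$, a partition $\alpha$ of $\Omega$ on whose classes $v$ is constant, and a flag $Z^0\subseteq\dots\subseteq Z^r\subseteq V\setminus v(\Omega)$. Morphisms to a second object exist only if $\alpha'$ refines $\alpha$. They are then the matrices $R$ which carry $Z^l$ into $Z'^l$ and $Z^l\cup v(\Omega)$ into $Z'^l\cup v'(\Omega)$ for every $l$, and which satisfy
\begin{equation}\label{eq:count}
R(v(O),w)=\#\{O'\in\alpha' : O'\subseteq O,\ v'(O')=w\}\qquad\text{for }O\in\alpha,\ w\in v'(\Omega).
\end{equation}
These conditions are stable under composition.

Put $X=\kk$ on the objects where $\alpha$ has one class. Put $Y=\kk$ on the objects where $\alpha$ is discrete and $v$ is constant. Both are zero elsewhere, and morphisms act by the identity whenever both modules are nonzero. This defines functors, because the first condition passes backwards along morphisms, and the second passes forwards by \eqref{eq:count}.

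A basis element of $\mathrm B(X,\cC_r,Y)$ has an underlying chain, whose ends $a$ and $b$ are the values of $v_0$ and $v_q$. A path from $a$ stays in $Z^0_i\cup v_i(\Omega)$, and it cannot reach $b$ after entering $Z^0_i$. So all paths run through the sets $v_i(\Omega)$. By \eqref{eq:count}, the chain is positive of weight $j$. We call $(v_i,\alpha_i)_i$ a \emph{labelling} of it.

Conversely, take a positive chain of weight $j$, and regard each entry along its paths as a number of parallel edges. There are then exactly $j$ edge paths from $a$ to $b$. A numbering of them by $\Omega$ defines a labelling: $v_i$ records the $i$-th vertex, and $\alpha_i$ is the partition by the first $i$ edges. Every labelling arises in this way. Indeed, by \eqref{eq:count} and induction on $i$, the rooted tree formed by the classes of the $\alpha_i$ is isomorphic, over the sets $V_i$, to the tree of initial segments of edge paths. Thus the symmetric group $\Sigma_j$ acts transitively on the labellings of a chain.

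For a fixed labelled chain, the admissible sequences $Z_i$ form a poset with a least element, given by the vertices which are reachable from $a$ and lie on no path. Hence the bisimplicial module $\mathrm B(X,\cC_\bullet,Y)$ computes the homology of the free module $\widetilde G$ on labelled chains. In $\widetilde G$, the first face of a labelled chain is nonzero exactly when all edge paths share their first edge, and the last face is nonzero exactly when they share their last edge. By Remark~\ref{rem:faces}, it follows that
\[
G^j/G^{j-1}\cong\widetilde G_{\Sigma_j}.
\]
Since $j!$ is invertible in $\kk$, this is a direct summand of $\widetilde G$.

\smallskip
\noindent\emph{Contracting the labelled complex.} Fix $r$ and apply Lemma~\ref{lem:bar} three times.
\begin{enumerate}
\item Replace $V$ by $Z^0\cup v(\Omega)$, with the constant flag $Z^0$, and use the inclusion $\Phi\to\mathrm{id}$.
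\item On the resulting subcategory, replace $V$ by $v(\Omega)$, with the empty flag, and use the projection $\mathrm{id}\to\Phi$.
\item On the resulting subcategory, replace $V$ by the set $\alpha$ of classes, $v$ by the quotient map, and morphisms by the zero-one matrices of refinement. The matrix of the map $\alpha\to V$ is a natural transformation $\Phi\to\mathrm{id}$, by \eqref{eq:count}.
\end{enumerate}
If $j\geq2$, then $Y$ vanishes on the final subcategory, because the quotient map of the discrete partition is not constant. In this case $\widetilde G$ is acyclic. If $j=1$, then $X$ and $Y$ are constant and the final subcategory is a point. In this case the augmentation $\mathrm B(X,\cC_r,Y)\to\kk$ is a quasi-isomorphism for every $r$, so $\widetilde G$ has homology only in degree $0$.
\end{proof}

\begin{definition}\label{def:theta}
Let $\cY\subseteq\SSE(\kk)$ be the simplicial subset of simplices which $\Tr$ maps into $G$. For $q\geq2$ and any base point, the \emph{secondary trace} is the composite
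\[
\theta\colon\pi_q(\cY)\cong\pi_{q+1}(\SSE(\kk),\cY)\to H_{q+1}(\SSE(\kk),\cY)\xrightarrow{\ \Tr\ }H_{q+1}(F/G)\cong\THH_{q+1}(\Z)_{(p)}.
\]
The first isomorphism comes from Theorem~\ref{thm:wagoner}, and the last from Proposition~\ref{prop:acyclic}.
\end{definition}

\begin{lemma}\label{lem:inY}
If $\tr A<p$, then the component of $A$ in $\SSE(\Z_+)$ is contained in $\cY$.
\end{lemma}
\begin{proof}
Let $(R_1,\dots,R_q;S)$ be a simplex of this component. All chains in its trace are positive. If $S(b,a)\neq0$, then $(R_1\cdots R_q)(a,b)\leq\tr(R_1\cdots R_qS)=\tr A<p$.
\end{proof}

\begin{remark}\label{rem:homology}
Let $Z\to\cY$ be a map from a simply connected space. It lifts to the universal cover of a component of $\SSE(\kk)$, which is contractible. The relative homology of this lift in degree $q+1$ is $H_q(Z)$. Hence the restriction of $\theta$ to $\pi_q(Z)$ factors through the Hurewicz map to $H_q(Z)$.
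\end{remark}

\section{Families of lattices}\label{sec:lattices}

We will obtain simplices of $\SSE(\kk)$ by restricting one operator of infinite rank to varying invariant lattices.

\subsection{Definitions and the trace}

\begin{notation}
Fix a finite set $V$ and an integer $d\geq1$. Let $E=\kk[t]^V$, and let $E_{<j}$ be the submodule of vectors of degree less than $j$. Write $\ord f$ for the $t$-adic order of $f\in E$. For a $V\times V$ matrix $M$ over $\kk[t]$ with $M(0)=I$ and $\deg M\leq d$, define a $\kk$-linear map
\[
\varphi_M\colon E\to E,\qquad\varphi_M(f)=\frac{f-f(0)M}{t}.
\]
On $tE$ it is division by $t$, and $\varphi_M-\varphi_I$ takes values in $E_{<d}$.
\end{notation}

\begin{definition}
A \emph{based lattice} is a finitely generated $\kk$-submodule $L$ with $E_{<d}\subseteq L\subseteq E$, together with an ordered basis such that, for every $j$, the basis vectors of order at least $j$ span $L\cap t^jE$. Let $\cL$ be the simplicial set whose $q$-simplices are the sequences of based lattices
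\[
L_0\subseteq\dots\subseteq L_q\qquad\text{with}\qquad\varphi_I(L_q)\subseteq L_0 .
\]
We define $\lambda_M\colon\cL\to\SSE(\kk)$ by taking $R_i$ to be the matrix of the inclusion $L_{i-1}\subseteq L_i$, and $S$ to be the matrix of $\varphi_M\colon L_q\to L_0$.
\end{definition}

\begin{remark}\label{rem:order}
The map $\psi_c\lambda_M$ is given by the same rule with $\varphi_M^c$ in place of $\varphi_M$. By the condition on bases, $R_i(a,b)\neq0$ implies $\ord a\leq\ord b$.
\end{remark}

\begin{lemma}\label{lem:contractible}
The simplicial set $\cL$ is contractible.
\end{lemma}
\begin{proof}
The graded pieces of the $t$-adic filtration of a lattice are submodules of $\kk^V$, hence free. So every lattice has a basis of the required kind, and forgetting bases is a trivial Kan fibration. On unbased lattices, the maps $L\mapsto L+E_{<j}$ and $L\mapsto L+E_{<j+1}$ are simplicially homotopic, because $\varphi_I(E_{<j+1})\subseteq E_{<j}$. For $j=d$ this map is the identity. On any finite subcomplex it is constant for large $j$.
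\end{proof}

Suppose now that $\kk^V=\kk^n\oplus H$, and let $\Gamma=\GL_n(\Z)$ act in the standard way on $\kk^n$ and trivially on $H$. The induced action on $E$ commutes with $\varphi_I$, and it gives a free action on $\cL$.

\begin{proposition}\label{prop:dennis}
Suppose that $d\geq2c$, and that $M\equiv(1-t^c)I_n\oplus M'$ modulo $t^{2c}$ with respect to this decomposition, for some $M'$. Then the chain map
\[
\chi=\Tr\circ\psi_c\circ\lambda_M\colon C_*(\cL)\longrightarrow F/G
\]
is $\Gamma$-invariant. For $q\geq2$, the induced map $H_q(\Gamma)=H_q(\cL/\Gamma)\to H_q(F/G)\cong H_q(F)$ is $c\cdot\delta$.
\end{proposition}
\begin{proof}
We first show that $\chi$ depends only on $M$ modulo $t^{2c}$. If $M_1\equiv M_2$ modulo $t^{2c}$, then $\varphi_{M_1}-\varphi_{M_2}$ takes values in $t^{2c-1}E$. By telescoping, $\varphi_{M_1}^c-\varphi_{M_2}^c$ takes values in $t^cE$. It also vanishes on $t^cE$. So its matrix entry at $(b,a)$ can be nonzero only if $\ord b<c\leq\ord a$. By Remark~\ref{rem:order} there is then no path from $a$ to $b$, and the two traces differ by an element of $G^0$.

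Translating a simplex by $g\in\Gamma$ has the same effect on $\lambda_M$ as replacing $M$ by $gMg^{-1}$. This does not change $M$ modulo $t^{2c}$, so $\chi$ is invariant.

To compute the induced map, we may assume that $M=(1-t^c)I_n\oplus M'$. Give $E_{<d}$ the basis of vectors $t^jb$, where $b$ runs through the standard basis of $\kk^n$ and a basis of $H$. The orbit of this vertex spans a contractible subcomplex of $\cL$ with quotient $B\Gamma$. On a simplex $(h_1,\dots,h_q)$ of $B\Gamma$, the matrix $R_i$ is $h_i$ on every summand $t^j\kk^n$ and the identity on every $t^jH$. So all chains have weight at most $1$, and lie in $G$, unless both ends belong to the same summand $t^j\kk^n$.

The map $\varphi_M^c$ is the identity on $t^j\kk^n$ for $j<c$, and it sends $t^j\kk^n$ to $t^{j-c}\kk^n$ for $j\geq c$. Therefore
\[
\chi(h_1,\dots,h_q)=\sum_{j=0}^{c-1}\Tr(R_1,\dots,R_q;S_j),
\]
where $S_j$ is $(h_1\cdots h_q)^{-1}$ on $t^j\kk^n$ and zero on the other summands. The summand $t^j\kk^n$ is preserved by all $R_i$ and contains the image of $S_j$. Inserting its inclusion at each place of the string therefore gives a simplicial homotopy, of maps $B\Gamma\to\SSE(\kk)$, from $(h_1,\dots,h_q;(h_1\cdots h_q)^{-1})$ to $(R_1,\dots,R_q;S_j)$. So each of the $c$ terms induces $\delta$.
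\end{proof}

\subsection{Frames and positivity}

\begin{definition}
A \emph{system of frames} on $\cV$ consists of matrices $P_\tau\in\GL_V(\kk[t])$ and functions $\ell_\tau\colon V\to\{1,\dots,e\}$, for $\tau\in\cV$, with the following properties.
\begin{itemize}
\item[(F1)] If $\tau\leq\tau'$, then $\ell_\tau\leq\ell_{\tau'}$.
\item[(F2)] If $\tau,\tau'\leq\rho$, then $\deg(P_\tau P_{\tau'}^{-1})(v,w)\leq\ell_\rho(w)-\ell_\rho(v)$ for all $v,w\in V$.
\item[(F3)] We have $\ell_\rho(v)\geq d+\deg P_\tau^{-1}$ for all $\rho$, $\tau$ and $v$.
\end{itemize}
For a vertex $x$ of $\sd\cV$, put
\[
\ell_x(v)=\Bigl\lfloor\frac1e\sum_{j=-e}^{-1}\ell_{x_j}(v)\Bigr\rfloor ,
\]
and let $\beta(x)$ be the family of vectors $t^jP_{x_j}(v)$, for $v\in V$ and $0\leq j<\ell_x(v)$. We order it lexicographically by $(v,j)$.
\end{definition}

Thus the entries of $x$ with negative index determine the size of the basis, and those with nonnegative index determine its vectors.

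\begin{lemma}\label{lem:frames}
The family $\beta(x)$ is the basis of a based lattice, and $\beta$ defines a simplicial map $\sd\cV\to\cL$.
\end{lemma}
\begin{proof}
Let $(x^0,\dots,x^q)$ be a simplex and put $\rho=x^q_0$. Then $x^i_j\leq\rho$ for $j\geq0$, and $x^i_j\geq\rho$ for $j<0$. Averaging and taking integer parts shows that, for $\tau,\tau'\leq\rho$, the inequality in (F2) holds with $\ell_{x^i}$ in place of $\ell_\rho$. Hence the module
\[
L_i=\{fP_\tau : f\in E,\ \deg f_v<\ell_{x^i}(v)\text{ for all }v\}
\]
does not depend on $\tau\leq\rho$. For any such $\tau$, its $j$-th graded piece has as a basis the classes of the vectors $t^jP_\tau(v)$ with $j<\ell_{x^i}(v)$. Taking $\tau=x^i_j$ for each $j$, we see that $\beta(x^i)$ is a basis of $L_i$ of the required kind. By (F3), $L_i$ contains $E_{<d}$.

By (F1) we have $\ell_{x^0}\leq\dots\leq\ell_{x^q}$, so the $L_i$ increase. Since $x^q_j\leq x^0_{j-1}$ and $\ell_\tau\leq e$, we also have $\ell_{x^q}\leq\ell_{x^0}+1$. Finally,
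\[
\varphi_I(fP_\tau)=\Bigl(\varphi_I(f)+f(0)\,\frac{I-P_\tau(0)P_\tau^{-1}}{t}\Bigr)P_\tau .
\]
Together with (F3), this gives $\varphi_I(L_q)\subseteq L_0$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $\cV'\subseteq\cV$ be a subposet. Suppose that for all $\rho\leq\tau\leq\tau'$ in $\cV'$ the following matrices have entries in $\Z_+[t]$:
\begin{itemize}
\item[\textup{(a)}] $R_{\tau\tau'}=P_\tau(0)P_{\tau'}(0)^{-1}$,
\item[\textup{(b)}] $(P_\tau-R_{\tau\tau'}P_{\tau'})P_\rho^{-1}$,
\item[\textup{(c)}] $(P_\tau-P_\tau(0)M)P_\rho^{-1}$.
\end{itemize}
Then $\lambda_M\beta$ maps $\sd\cV'$ into $\SSE(\Z_+)$.
\end{proposition}
\begin{proof}
Note that the matrices in (b) and (c) are divisible by $t$. Let $(x^0,\dots,x^q)$ be a simplex of $\sd\cV'$, let $\rho=x^0_{e-1}$ be its least entry, and let $x$ be one of its vertices. Put $x_j=x_{e-1}$ for $j\geq e$. The vectors $t^jP_{x_j}(v)$, for all $j\geq0$, form a topological basis of $\kk[[t]]^V$ which contains $\beta(x)$.

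We claim that $t^jP_\tau(v)$ has coordinates in $\Z_+$ with respect to this basis, whenever $\tau\in\cV'$ and $\rho\leq\tau\leq x_j$. By (a) and (b), this vector is a $\Z_+$-combination of basis vectors $t^jP_{x_j}(w)$ and of vectors $t^{j'}P_\rho(w)$ with $j'>j$. The same applies to the latter vectors, since $\rho\leq x_{j'}$. On iterating, each coordinate receives finitely many contributions, all in $\Z_+$. This proves the claim.

The rows of $R_i$ are the coordinates of the vectors $t^jP_{x^{i-1}_j}(v)$ in $\beta(x^i)$. The claim applies because $x^{i-1}_j\leq x^i_j$. The rows of $S$ are the coordinates of the vectors $\varphi_M(t^jP_{x^q_j}(v))$ in $\beta(x^0)$. For $j\geq1$ such a vector equals $t^{j-1}P_{x^q_j}(v)$, and $x^q_j\leq x^0_{j-1}$. For $j=0$ it is a $\Z_+$-combination of vectors $t^{j'}P_\rho(w)$, by (c). The claim applies in both cases.
\end{proof}

\section{A realization theorem}\label{sec:realization}

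In this section we construct a system of frames to which both Proposition~\ref{prop:dennis} and Proposition~\ref{prop:positive} apply, and we deduce the theorems of the introduction. Throughout, $A$ has an irreducible component of period $c$ and spectral radius greater than $1$. The letter $m$ denotes a multiple of $c$ with $m\geq2c$, and $d=4m$.

\begin{lemma}\label{lem:loops}
There is a number $\mu>1$ with the following property. For all large $m$, some matrix $B_0$ over $t\Z_+[t]$ of degree at most $d$ presents $A$ and has an index $o$ such that the coefficient of $t^j$ in $B_0(o,o)$ is at least $\mu^m$ for every multiple $j$ of $c$ in $[m,d]$.
\end{lemma}
\begin{proof}
At some vertex of the component, choose distinct closed paths $a$ and $b$ of a common length $l$, and a closed path $b'$ of length $l+c$. Consider the concatenations of the three paths $a^k$, $a^{k-1}b$ and $a^{k-1}b'$. The number of paths of length $j$ which occur in them is $O(3^{j/kl})$. So for large $k$, some path $o$ of the component occurs in none of them. Fix such a $k$. Every large multiple of $c$ has the form $ikl+i'(kl+c)$ with $0\leq i'<kl$, and it is the length of at least $2^i$ concatenations.

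Pass to the higher block graph of $A$ whose vertices are the paths of the same length as $o$. Prefix each concatenation with a fixed large power of $a^k$ and repeat it periodically. This gives distinct closed paths at a fixed vertex $o'$, all avoiding $o$. Join $o$ to $o'$ and $o'$ to $o$ by shortest paths. We conclude that there is $\mu>1$ such that, for all large multiples $j$ of $c$, there are at least $\mu^j$ paths of length $j$ which start at $o$ and return to $o$ for the first time at their end.

Outside the row $o$, let $B_0$ be $t$ times the adjacency matrix of the block graph. Let its row $o$ enumerate, by length and endpoint, the paths from $o$ which are stopped at their first return to $o$ or after $d$ steps, whichever comes first. Every bi-infinite path is uniquely a concatenation of these paths and of edges that do not start at $o$. So $B_0$ presents $A$.
\end{proof}

Fix $n,N\geq2$, and choose $s\in\{4,5\}$ prime to $p$. Besides $m$, the construction depends on integers $\kappa$ and $C$ such that
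\begin{equation}\label{eq:parameters}
\kappa\equiv1\pmod{ps},\qquad\kappa\geq4snN^2,\qquad s\kappa^{nN+1}\mid C,\qquad 0<nsNC\leq\mu^m .
\end{equation}
Let $\xi=C\sum_jt^j$, where $j$ runs through the multiples of $c$ in $[m,d]$.

\begin{definition}
Let $V_0$ be the index set of $B_0$. Put $W=\{1,\dots,n\}\times\{1,\dots,s\}$ and $V=V_0\sqcup W$. We call the sets $\{i\}\times\{1,\dots,s\}$ \emph{blocks}. Let $B$ be the $V\times V$ matrix obtained by out-splitting the state $o$ of $B_0$ into the states $\{o\}\sqcup W$, where each state of $W$ receives the share $N\xi$ of the loops $B_0(o,o)$, and $o$ keeps everything else.
\end{definition}

This splitting exists by \eqref{eq:parameters}, and $B$ again presents $A$. The columns of $B$ indexed by $W$ all equal the column $o$. The rows indexed by $W$ are all equal: they have the entry $N\xi$ in the columns $\{o\}\sqcup W$ and zero elsewhere.

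\begin{notation}
Consider the matrices
\[
J_1=\begin{pmatrix}1&0&-1&0\\0&1&-1&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}1&0&0&-1\\0&1&0&-1\end{pmatrix},
\]
with a zero column appended if $s=5$. Let $J$ be the $s\times s$ matrix with all entries $1$. Then $J_1J_2^{\mathsf T}=I_2$ and $J_1J=J_2J=0$. For a matrix $Z$ indexed by $\{1,\dots,n\}\times\{1,2\}$ and an $n\times n$ matrix $D$, put
\[
\iota(Z)=(I_n\otimes J_2^{\mathsf T})\,Z\,(I_n\otimes J_1),\qquad\jmath(D)=D\otimes s^{-1}J .
\]
We extend these $W\times W$ matrices by zero to $V\times V$. We also put
\[
\iota^+(Z)=I+\iota(Z-I),\qquad\jmath^+(D)=I+\jmath(D-I).
\]
\end{notation}

The maps $\iota$, $\jmath$, $\iota^+$ and $\jmath^+$ are multiplicative. Moreover, $\iota(Z)$ annihilates both $\jmath(D)$ and $B$ on either side. The image of $\iota$ will carry a signed family coming from $K$-theory, and the image of $\jmath$ will carry a positive family that dominates it.

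\begin{definition}\label{def:construction}
We identify $g\in\Gamma$ with $\diag(g,I_n)$, and we let it act on $\kk^V$ by $\iota^+(g)$. Put
\[
u=\frac{1-t^{2m}}{1-t^c},\qquad
U=\begin{pmatrix}(1-t^c)I_n&t^mI_n\\-t^mI_n&uI_n\end{pmatrix},\qquad
M=(I-B)\,\iota^+(U).
\]
Let $\nu_\sigma$ be the zero-one matrix with support $\sigma$. For $\tau=(\sigma,g,r)\in\cV$, put
\[
Q_\tau=\kappa^{-nr}\Bigl(I-\frac{sr}{\kappa}\nu_\sigma\Bigr),\qquad
D_\tau=Q_\tau(I-r\xi\nu_\sigma),\qquad
P_\tau=\jmath^+(D_\tau)\,\iota^+(Ug).
\]
For $v$ in the $i$-th block, let $\hgt_\sigma(v)$ be the number of $i'$ with $(i',i)\in\sigma$, and let $\hgt_\sigma=0$ on $V_0$. Put $\ell_\tau(v)=d(n+1+\hgt_\sigma(v))$ and $e=2nd$.
\end{definition}

\begin{remark}\label{rem:U}
Since $(1-t^c)u+t^{2m}=1$, the matrix $U$ is invertible over $\Z[t^c]$. It lifts $\diag(1-t^c,(1-t^c)^{-1})$ from $\Z[t]/t^m$, as in Whitehead's lemma. We have $U(0)=I$, and $U^{\pm1}$ has degree at most $2m$ and coefficients in $\{0,\pm1\}$. Modulo $t^m$, it commutes with $\Gamma$.

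The matrix $M=I-B+\iota(U-I)$ has degree at most $d$. The image and kernel of the idempotent $\iota(\diag(I_n,0))$ give a decomposition $\kk^V=\kk^n\oplus H$. With respect to it, $M$ and the action of $\Gamma$ satisfy the hypotheses of Proposition~\ref{prop:dennis}.
\end{remark}

\begin{lemma}\label{lem:system}
Definition~\ref{def:construction} gives a system of frames. The resulting map $\beta\colon\sd\cV\to\cL$ is $\Gamma$-equivariant, and $\lambda_M\beta$ sends the base point to $B^\sharp$.
\end{lemma}
\begin{proof}
The matrices $P_\tau$ are invertible over $\kk[t]$, because $\kappa$ and $s$ are units of $\kk$ and $\nu_\sigma$ is nilpotent. Condition (F1) is clear, and (F3) holds because $\deg P_\tau^{-1}\leq nd$.

For (F2), let $\sigma$ be the order belonging to $\rho$. The matrices whose $(v,w)$ entry has degree at most $d(\hgt_\sigma w-\hgt_\sigma v)$ for all $v,w$ form a ring. Since the height increases strictly along $\sigma$, this ring contains $\jmath^+(D_\tau^{\pm1})$ for $\tau\leq\rho$, and $\iota^+(UhU^{-1})$ for $h\in T^\sigma$. It therefore contains
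\[
P_\tau P_{\tau'}^{-1}=\jmath^+(D_\tau D_{\tau'}^{-1})\,\iota^+(Ugg'^{-1}U^{-1})
\]
for $\tau,\tau'\leq\rho$.

Equivariance is immediate from the formula for $P_\tau$. At the base point, $\ell_{\tau_*}$ is constant, $P_{\tau_*}(0)=I$ and $M=(I-B)P_{\tau_*}$. So $\varphi_M(P_{\tau_*}(v))=t^{-1}B(v)P_{\tau_*}$, and the matrix of $\varphi_M$ is $B^\sharp$.
\end{proof}

\begin{proposition}\label{prop:nofixed}
The map $\psi_c\lambda_M\beta$ sends all of $\sd\cV$ into $\cY$.
\end{proposition}
\begin{proof}
Let $(R_1,\dots,R_q;S)$ be a simplex in the image, and suppose that $S(b,a)\neq0$. We show that $(a|R_1,\dots,R_q|b)$ is positive of weight at most $1$.

Every $P_\tau$ is block diagonal for the decomposition $V=V_0\sqcup W$, and is the identity on $V_0$. So each $R_i$ is the identity on the basis vectors over $V_0$, and does not mix them with those over $W$. This settles the case where $b$ lies over $V_0$.

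Now let $b=t^jP_\tau(v)$ with $v\in W$. We show that there is no path from $a$ to $b$. By Remark~\ref{rem:U}, for every $\rho\in\cV$ we have
\begin{equation}\label{eq:modm}
P_\rho\equiv P_\rho(0)\,\iota^+(U)\pmod{t^m}.
\end{equation}
Hence the expansion of a vector $t^iP_\rho(w)$ in any of our bases involves only basis vectors of order $i$ and of order at least $i+m$. A path from $a$ to $b$ would therefore force $\ord b-\ord a$ to be $0$ or at least $m$.

If $j\geq c$, then $\varphi_M^c(b)=t^{j-c}P_\tau(v)$. So $\ord b-\ord a$ is equal to $c$ or is at most $c-m$. Both are excluded, since $0<c<m$.

If $j<c$, then \eqref{eq:modm} gives $P_\tau-P_\tau(0)M\equiv P_\tau(0)B\,\iota^+(U)$ modulo $t^m$. The rows of this matrix indexed by $W$ are divisible by $t^m$, because those of $B$ are. So $\varphi_M^{j+1}(b)$ has order at least $m-1$, and $\varphi_M^c(b)$ has order at least $m-c+j$. Thus $\ord a>\ord b$, which is excluded as well.
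\end{proof}

\begin{proposition}\label{prop:dominate}
For every finite subposet $\cV'\subseteq\cV$, the parameters $\kappa$, $C$ and $m$ can be chosen so that $\lambda_M\beta$ maps $\sd\cV'$ into $\SSE(\Z_+)$.
\end{proposition}
\begin{proof}
We check the conditions of Proposition~\ref{prop:positive}. Let $\rho\leq\tau\leq\tau'$ in $\cV'$. Write $\tau=(\sigma,g,r)$ and $\tau'=(\sigma',g',r')$, let $g_\rho$ be the group element of $\rho$, and put $h=gg'^{-1}$. Conditions (a) and (b) are trivial if $\tau=\tau'$, so in checking them we assume $r<r'$.

\smallskip
\noindent\emph{Condition (a).} We have
\[
R_{\tau\tau'}=I+\jmath(Q_\tau Q_{\tau'}^{-1}-I)+\iota(h-I).
\]
Put $\Delta=r'\nu_{\sigma'}-r\nu_\sigma$. Its entries lie in $[1,N]$ on $\sigma'$ and vanish elsewhere. Then
\[
Q_\tau Q_{\tau'}^{-1}=\kappa^{n(r'-r)}\Bigl(I+\frac s\kappa\,\Delta\Bigl(I-\frac{sr'}\kappa\nu_{\sigma'}\Bigr)^{-1}\Bigr).
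\]
Any product of $n$ matrices supported on $\sigma'$ is zero. So this matrix is integral, is congruent to $I$ modulo $s$, and is at least $I+s\kappa^{n-1}\nu_{\sigma'}$. Hence $\jmath(Q_\tau Q_{\tau'}^{-1}-I)$ is a matrix over $\Z_+$, and its entries are at least $\kappa^{n-1}$ on the pairs of blocks in $\sigma'$. The integer matrix $\iota(h-I)$ is supported on these pairs of blocks and does not depend on $\kappa$. Since $\cV'$ is finite, (a) holds for all large $\kappa$. We fix such a $\kappa$ satisfying the first two conditions of \eqref{eq:parameters}.

\smallskip
\noindent\emph{Conditions (b) and (c).} Because the image of $\iota$ annihilates $B$ and the image of $\jmath$, the two matrices in question are
\begin{gather}
\jmath\bigl(\xi Q_\tau\Delta D_\rho^{-1}\bigr)+\iota\bigl((Ug-hUg')g_\rho^{-1}U^{-1}\bigr),\label{eq:b}\\
\jmath^+(Q_\tau)\bigl(B-r\xi\,\jmath(\nu_\sigma)\bigr)\jmath^+(D_\rho^{-1})+\iota\bigl((Ug-gU)g_\rho^{-1}U^{-1}\bigr).\label{eq:c}
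\end{gather}

By Remark~\ref{rem:U}, the second summands are matrices over $\Z[t^c]$ which are divisible by $t^m$ and have degree at most $d$. Their coefficients are bounded in absolute value by $C_1m$, where $C_1$ depends only on $\cV'$. In \eqref{eq:c} the second summand is supported on $W\times W$. In \eqref{eq:b} it is supported on the pairs of blocks in $\sigma'$. Indeed, it is $\iota$ applied to the difference of $Ugg_\rho^{-1}U^{-1}$ and $hUg'g_\rho^{-1}U^{-1}$, the elements $gg_\rho^{-1}$, $g'g_\rho^{-1}$ and $h$ lie in $T^{\sigma'}$, and $U$ does not mix different indices $i$.

We turn to the first summands. The geometric series shows that $D_\rho^{-1}$ is integral, congruent to $I$ modulo $s$, and at least $I$. So $\jmath^+(D_\rho^{-1})$ is integral and at least $I$. The matrix $\kappa^{nN+1}Q_\tau$ is integral, and $s\kappa^{nN+1}$ divides $\xi$.

The matrix $\nu_\sigma\Delta$ is supported on $\sigma'$ and has entries at most $nN$. Since $\kappa\geq4snN^2$, we get $Q_\tau\Delta\geq\frac12\kappa^{-nN}\nu_{\sigma'}$. So the first summand of \eqref{eq:b} is a matrix over $\Z_+[t]$, and its entries are at least $\xi/(2s\kappa^{nN})$ on the pairs of blocks in $\sigma'$.

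Now consider $B-r\xi\,\jmath(\nu_\sigma)$. Its rows indexed by $V_0$ are those of $B$, and $\jmath^+(Q_\tau)$ leaves them unchanged. Its rows indexed by $W$ depend only on the block, so $\jmath^+(Q_\tau)$ acts on them as $Q_\tau$. These rows vanish outside the columns $\{o\}\sqcup W$. In those columns their entries are integer multiples of $\xi/s$ between $N\xi/2$ and $N\xi$. After applying $Q_\tau$ they are integral and at least
\[
\kappa^{-nr}\Bigl(\frac N2-\frac{sr}{\kappa}\,nN\Bigr)\xi\;\geq\;\frac{\xi}{4\kappa^{nN}}.
\]
So the first summand of \eqref{eq:c} is a matrix over $\Z_+[t]$, and its entries are at least $\xi/(2s\kappa^{nN})$ on $W\times W$.

It follows that (b) and (c) hold as soon as $C\geq2s\kappa^{nN}C_1m$. Take $C=C_2m$, where $C_2$ is a large fixed multiple of $s\kappa^{nN+1}$. Then take $m$ so large that Lemma~\ref{lem:loops} applies and $nsNC_2m\leq\mu^m$. All the conditions in \eqref{eq:parameters} are now satisfied.
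\end{proof}

We can now prove Theorem~\ref{thm:realintro}.

\begin{theorem}\label{thm:real}
Suppose that $p>\tr(A^c)$ and $q\geq2$. For every $z\in K_{q+1}(\Z)$, the element $c\cdot\btr(z)$ lies in the image of
\[
\theta\circ\psi_c\colon\pi_q(\SSE(\Z_+),A)\longrightarrow\THH_{q+1}(\Z)_{(p)} .
\]
\end{theorem}
\begin{proof}
The homomorphism is defined by Lemma~\ref{lem:inY}, applied to $A^c$. Choose $n$, $N$, $\zeta$ and $y$ as in Lemma~\ref{lem:volodin}. The class $\zeta$ is represented in a finite subposet $\cV'$ containing $\tau_*$. Choose the parameters for $\cV'$ as in Proposition~\ref{prop:dominate}. Then $\lambda_M\beta(\zeta)$ is a sphere in $\SSE(\Z_+)$. By Lemma~\ref{lem:system} and Remark~\ref{rem:sharp}, it lies in the component of $A$. Moving its base point to $A$ does not change the value of $\theta\circ\psi_c$, since $\theta$ factors through homology.

By Lemma~\ref{lem:contractible}, the sphere $\beta(\zeta)$ bounds a disc in $\cL$. By Definition~\ref{def:theta}, the value of $\theta\circ\psi_c$ on our sphere is the image of this disc under
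\[
\chi_*\colon H_{q+1}(\cL,\sd\cV)\longrightarrow H_{q+1}(F/G).
\]
Here $\chi$ vanishes on the image of all of $\sd\cV$, by Proposition~\ref{prop:nofixed}. Since $\beta$ is equivariant and $\chi$ is invariant, $\chi_*$ factors through $H_{q+1}(\cL/\Gamma,\sd\cV/\Gamma)$. In that group the disc agrees with the image of $y$. By Proposition~\ref{prop:dennis} and Theorem~\ref{thm:bokstedt}, the value is $c\cdot\delta(y)=c\cdot\btr(z)$.
\end{proof}

The following statement contains Theorem~\ref{thm:mainintro} and Corollary~\ref{cor:intro}.

\begin{corollary}
Let $\widetilde{\mathcal S}_A$ be the universal cover of the component of $A$ in $\SSE(\Z_+)$. For every prime $p$ with $p>\tr(A^c)$ and $p\nmid c$, both $\pi_{2p-2}(\SSE(\Z_+),A)$ and $H_{2p-2}(\widetilde{\mathcal S}_A)$ surject onto $\Z/p$. In particular, every component of positive entropy has infinitely many nonzero homotopy groups and is not homotopy equivalent to a finite-dimensional CW complex.
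\end{corollary}
\begin{proof}
Take $q=2p-2$ in Theorem~\ref{thm:real}. By Theorem~\ref{thm:bokstedt}, the map $\btr$ is onto $\Z/p$, and $c$ is invertible modulo $p$. So $\theta\circ\psi_c$ is surjective. By Remark~\ref{rem:homology}, it factors through $H_{2p-2}(\widetilde{\mathcal S}_A)$. Finally, every matrix of spectral radius greater than $1$ has an irreducible component of spectral radius greater than $1$, and the conditions on $p$ exclude only finitely many primes.
\end{proof}

\end{document}
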